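\documentclass{amsart}
\usepackage{amssymb, enumerate}

\numberwithin{equation}{section}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\rH{\mathrm{H}}
\newcommand\pic{\operatorname{Pic}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\sym{\operatorname{Sym}}
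\newcommand\disc{\operatorname{disc}}
\newcommand\res{\operatorname{res}}
\newcommand\send{\mathcal{E}nd\,}
\newcommand\cub[1]{\sym^{3}#1\otimes\det #1^{\vee}}
\newcommand{\T}[1][g]{\mathcal{T}_{#1}}
\newcommand{\OT}{\widehat{\mathcal{T}}_{g}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Cyclic covers and trigonal curves]{Cyclic covers and the Picard group\\ of the stack of trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bolognesi and Vistoli on the integral Picard group of the stack $\T$ of smooth trigonal curves, over any field of characteristic different from $2$ and $3$. It includes the correction in genus~$2$ due to Canning and Larson. No Chow rings or Chern classes are used. A line bundle on the ambient stack of triple covers is determined by two weights, and the weights of the discriminant can be read off from its restriction to the cyclic covers $px^{3}+qy^{3}=0$, which is $\disc(p)^{2}\disc(q)^{2}\res(p,q)^{3}$.
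\end{abstract}

\maketitle

\section{Introduction}

Several moduli stacks of curves are obtained by removing a discriminant from a stack whose line bundles are given by characters of a group. Their Picard groups are known once one knows how the discriminant transforms. For example, Mumford's theorem that the stack of elliptic curves has Picard group $\ZZ/12\ZZ$ (\cite{mumford}) reflects the weight of the discriminant of a Weierstrass equation. Arsie and Vistoli treat hyperelliptic curves and other cyclic covers in this way in \cite{AV}. Our aim is to show that a count of weights of the same kind suffices for trigonal curves.

Let $k$ be a field in which $6$ is invertible. An object of the stack $\T$ over a $k$-scheme $S$ is a diagram $C\to P\to S$ in which $P\to S$ is a smooth conic bundle, $C\to P$ is finite and locally free of degree~$3$, and $C\to S$ is smooth with geometrically connected fibers of genus~$g$.

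\begin{theorem}\label{thm:picard}
If $g\geq 3$, then
\[
\pic\T\simeq
\begin{cases}
\ZZ & \text{if $g\not\equiv 0\pmod 3$,}\\
\ZZ\oplus\ZZ/3\ZZ & \text{if $g\equiv 0\pmod 3$ and $g\not\equiv 3\pmod 9$,}\\
\ZZ\oplus\ZZ/9\ZZ & \text{if $g\equiv 3\pmod 9$.}
\end{cases}
\]
Furthermore $\pic\T[2]\simeq\ZZ/10\ZZ$.
\end{theorem}

For $g\geq3$ this is \cite[Theorem~1.1]{BV}. The statement there also claims $\pic\T[2]\simeq\ZZ$, which is false; the correct group was found by Canning and Larson (\cite{CL}).

Two proofs are known to us. Both realize $\T$ as an open substack of a vector bundle $\OT$ over a stack of rank~$2$ bundles on conics, and compute the class of the divisor of singular covers by intersection theory. Bolognesi and Vistoli present $\OT$ as a quotient stack, study a map from its universal conic to a stack of first order thickenings of triple covers, and finish with a calculation in equivariant Chow rings. The proof in \cite[Section~4]{CL} is shorter. It starts from the same presentation, applies Grothendieck--Riemann--Roch, compares the quotients by $\SL_{2}$ and by $\PGL_{2}$, and takes the class of the divisor from \cite{CLchow}, where it is obtained from bundles of principal parts.

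We keep the stack $\OT$, but need none of these steps. A line bundle on $\OT$ is determined by the weights of the torus $\gm^{2}$ acting on a suitable split bundle $\cO(m)\oplus\cO(n)$. The weights of the discriminant $\Delta$ can be computed on any torus-invariant space of covers on which it is not identically zero, and we use the cyclic covers $px^{3}+qy^{3}=0$, where $p$ and $q$ are binary forms. When these have positive degree we find, up to a constant,
\begin{equation}\label{eq:intro}
\Delta(px^{3}+qy^{3})=\disc(p)^{2}\disc(q)^{2}\res(p,q)^{3}.
\end{equation}
The exponent $2$ is the multiplicity of the discriminant at a curve with one cusp, and $3$ is its multiplicity at a curve with three nodes. Counting degrees in \eqref{eq:intro} shows that for $g\geq 3$ the torsion of $\pic\T$ has order $\gcd(7g+6,9)$.

Apart from generalities on stacks, we rely on two results.
\begin{itemize}
\item Miranda's description of triple covers by binary cubic forms, on which the earlier proofs are also based.
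\item The miniversal deformations of the node and of the cusp.
\end{itemize}

Several of the ideas have appeared elsewhere. Stankova-Frenkel uses the stratification by splitting type to find generators for the rational Picard group (\cite{stankova}). The description of cyclic triple covers by pairs of binary forms, with the condition for smoothness, is in \cite[Section~6]{AV}. Alper, Fedorchuk and Smyth compute characters of boundary divisors as weighted degrees of discriminants (\cite{AFS}). For $g=3$, formula \eqref{eq:intro} amounts to the known expression for the discriminant of a Picard quartic (\cite[\S2.1]{BKSW}). Our contribution is to prove \eqref{eq:intro} in every genus and to deduce the integral Picard group from it.

\subsection*{Description of contents}
Section~\ref{sec:definitions} introduces $\OT$, and Section~\ref{sec:weights} describes its line bundles by their weights. In Section~\ref{sec:singular} we study the divisor of singular covers near a cyclic cover. Formula \eqref{eq:intro} and Theorem~\ref{thm:picard} are proved in Section~\ref{sec:picard}.

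The other principal result of \cite{BV} is the presentation of $\T$ as a quotient stack. We do not use it, but for completeness we prove it in Section~\ref{sec:quotient}.

\section{Triple covers and bundles on a conic}\label{sec:definitions}

We use three standard facts on Picard groups. Here $\cX$ is a smooth irreducible algebraic stack of finite type over $k$.
\begin{itemize}
\item Pullback to a vector bundle over $\cX$ is an isomorphism on Picard groups.
\item The Picard group of a nonempty open substack of $\cX$ is the quotient of $\pic\cX$ by the classes of the components of codimension~$1$ of the complement.
\item If $G$ is a linear algebraic group, $\pic\cB G$ is its group of characters.
\end{itemize}

A \emph{triple cover} is a finite locally free morphism of degree~$3$. If $E$ is a vector bundle of rank~$2$ and $f$ is a section of $\cub E$, we write $Y_{f}$ for the zero scheme of $f$ in $\PP(E)=\operatorname{Proj}\sym E$.

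\begin{theorem}[\cite{miranda}, \cite{CE}; see {\cite[Section~2]{wood}} for an arbitrary base]\label{thm:miranda}
Triple covers $C\to P$ of a $k$-scheme $P$ are equivalent, compatibly with base change, to pairs $(E,f)$ with $E$ a vector bundle of rank~$2$ on $P$ and $f\in\rH^{0}(P,\cub E)$. The direct image of $\cO_{C}$ is $\cO_{P}\oplus E^{\vee}$. The cover is Gorenstein exactly when $f$ has no zeros on $P$, and in this case $C\simeq Y_{f}$.
\end{theorem}

On $\PP^{1}$ set $E_{m,n}=\cO(m)x\oplus\cO(n)y$, where $m\leq n$ and the symbols $x$, $y$ label the summands. Put
\[
\alpha=2m-n,\qquad \beta=2n-m,
\]
so that
\begin{equation}\label{eq:splitting}
\cub{E_{m,n}}=\cO(\alpha)x^{3}\oplus\cO(m)x^{2}y\oplus\cO(n)xy^{2}\oplus\cO(\beta)y^{3}.
\end{equation}
Let $H_{m,n}$ be the space of sections of this bundle. We call the splitting type $(m,n)$ \emph{admissible} if $m+n=g+2$ and $\alpha\geq0$. In this case $\alpha+\beta=g+2$ and $0\leq\alpha\leq m\leq n\leq\beta$, and also $3m\geq g+2$. The unique admissible type with $n-m\leq1$ is called \emph{balanced}.

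Let $\cV_{g}$ be the stack of pairs $(\pi\colon P\to S,E)$, with $P\to S$ a smooth conic bundle and $E$ a vector bundle of rank~$2$ on $P$ of admissible type on all geometric fibers. It is the quotient by $\PGL_{2}$ of an open substack of the stack of vector bundles on $\PP^{1}$. So it is algebraic and smooth, of dimension $-\chi(\send E)-3=-7$. It has one point for each admissible type, and in particular it is of finite type.

The automorphism group $G_{m,n}$ of $(\PP^{1},E_{m,n})$ is an extension of $\PGL_{2}$ by $\aut E_{m,n}$. The latter is $\GL_{2}$ if $m=n$. If $m<n$ it is the semidirect product of the diagonal torus $T=\gm^{2}$ and the vector group $\rH^{0}(\cO(n-m))$. The stratum of type $(m,n)$ has dimension $-\dim G_{m,n}$, so its codimension in $\cV_{g}$ is
\begin{equation}\label{eq:codim}
\max(0,\,n-m-1).
\end{equation}
Thus the balanced stratum is open and dense, and $\cV_{g}$ is irreducible. A balanced bundle is rigid, as $\rH^{1}(\send E_{m,n})=0$, so this open stratum is $\cB G_{m,n}$.

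The bundle \eqref{eq:splitting} has no $\rH^{1}$ for admissible types. Hence $\pi_{*}(\cub E)$ is a vector bundle on $\cV_{g}$, compatible with base change. We denote its total space by $\OT$. By Theorem~\ref{thm:miranda}, this is the stack of triple covers of conics whose bundle $E$ is of admissible type.

\begin{lemma}\label{lem:open}
$\T$ is the open substack of $\OT$ where $Y_{f}$ is a smooth curve.
\end{lemma}

\begin{proof}
Smoothness is an open condition in a flat proper family, so it suffices to consider a cover $C\to\PP^{1}$ over an algebraically closed field, given by $(E_{m,n},f)$. We have $\chi(\cO_{C})=3-m-n$.

If $C$ is smooth and connected of genus $g$, then $m+n=g+2$ and $C\simeq Y_{f}$. If we had $\alpha<0$, then $y$ would divide $f$ and $C$ would be reducible. So the type is admissible.

Conversely, let the type be admissible and $Y_{f}$ a smooth curve. If $f$ had a zero on $\PP^{1}$, then $Y_{f}$ would be the sum of a fiber and an effective divisor meeting that fiber, hence singular. So $C\simeq Y_{f}$ is smooth. It is connected because $m>0$, and it has genus $g$.
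\end{proof}

\section{The weights of a line bundle}\label{sec:weights}

From here to the end of Section~\ref{sec:picard} we assume $g\geq2$. Then $m\geq2$ for every admissible type, and so $\alpha\geq1$ for the balanced type. When $g=2$ the only admissible type is $(2,2)$. When $g\geq3$ there is exactly one admissible type with $n-m\in\{1,2\}$.

Let $(\lambda,\mu)\in T$ act on $E_{m,n}$ by $x\mapsto\lambda x$, $y\mapsto\mu y$. If $L$ is a line bundle on $\cV_{g}$, then $T$ acts on the fiber of $L$ at $(\PP^{1},E_{m,n})$ by a character $\lambda^{i}\mu^{j}$. This defines a homomorphism
\[
w_{m,n}\colon\pic\cV_{g}\longrightarrow\ZZ^{2},\qquad L\longmapsto(i,j).
\]
The sum $i+j$ is the weight with which scalar automorphisms of $E$ act on $L$. These automorphisms exist for every object of $\cV_{g}$, and their weight is locally constant. So $i+j$ does not depend on $(m,n)$; we denote it by $|L|$.

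\begin{proposition}\label{prop:weights}\hfil
\begin{enumeratea}
\item If $g$ is even, then $|L|$ is even for all $L$.
\item If $g=2$, then $L\mapsto|L|$ is an isomorphism $\pic\cV_{2}\simeq2\ZZ$.
\item If $g\geq3$ and $n-m\in\{1,2\}$, then $w_{m,n}$ is injective, and the index of its image divides~$4$.
\end{enumeratea}
\end{proposition}

\begin{proof}
Since $\PGL_{2}$ has no nontrivial characters, a character of $G_{m,n}$ is determined by its restriction to $\aut E_{m,n}$, hence by its restriction to $T$. If $m=n$ this restriction is a power of the determinant. This proves~(a), and the injectivity in~(b).

It also shows that the Picard group of the balanced stratum is cyclic for $g$ even, and embeds in $\ZZ^{2}$ for $g$ odd. By \eqref{eq:codim}, the complement of this stratum contains at most one divisor for $g$ even, and none for $g$ odd. In both cases $\pic\cV_{g}$ is generated by two elements.

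The sheaves $\pi_{*}E$ and $\pi_{*}(E\otimes\omega_{\pi})$ are vector bundles on $\cV_{g}$, compatible with base change. Counting sections of the two summands of $E_{m,n}$ gives
\[
w_{m,n}(\det\pi_{*}E)=(m+1,n+1),\qquad
w_{m,n}\bigl(\det\pi_{*}(E\otimes\omega_{\pi})\bigr)=(m-1,n-1).
\]
For $g=2$ the second vector is $(1,1)$, which completes~(b). In case~(c) the two vectors span a subgroup of index $2(n-m)$, which divides $4$. Finally, a homomorphism from a group with two generators onto a lattice of rank~$2$ is injective.
\end{proof}

\section{Singular points of cyclic covers}\label{sec:singular}

For an admissible type $(m,n)$, let $W_{m,n}\subseteq H_{m,n}$ be the subspace of \emph{cyclic forms}
\[
f=px^{3}+qy^{3},\qquad p\in\rH^{0}(\cO(\alpha)),\quad q\in\rH^{0}(\cO(\beta)).
\]
It is $T$-invariant, and it has no base points on $\PP(E_{m,n})$. By the \emph{singular scheme} of $Y_{f}$ we mean the subscheme defined by a local equation and its two partial derivatives.

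\begin{lemma}\label{lem:cyclic}
Let $f=px^{3}+qy^{3}$ be a cyclic form over an algebraically closed extension of $k$, and let $s$ be a closed point of $\PP^{1}$.
\begin{enumeratea}
\item If $pq$ vanishes to order at most $1$ at $s$, then $Y_{f}$ has no singular point over $s$.
\item If $s$ is a double root of one of $p$, $q$ and not a root of the other, then $Y_{f}$ has one singular point over $s$, an ordinary cusp.
\item If $s$ is a simple root of both $p$ and $q$, then $Y_{f}$ has three singular points over $s$, all nodes.
\end{enumeratea}
In {\upshape(b)} and {\upshape(c)}, the part of the singular scheme lying over $s$ is a subscheme of the fiber of $\PP(E_{m,n})$ at $s$, of length $2$ and $3$ respectively.
\end{lemma}

\begin{proof}
Let $t$ be a coordinate vanishing at $s$. In the chart $y=1$ the equation is $F=p(t)x^{3}+q(t)$; the chart $x=1$ is symmetric.

(a) At a singular point $F=F_{x}=0$, so $px^{2}=q=0$. Then $p(0)\neq0$ by hypothesis, so $x=0$ and $F_{t}=q'(0)\neq0$, a contradiction.

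(b) Say that $s$ is a double root of $q$. The only point over $s$ is $t=x=0$. Extracting a cube root of $p$ and a square root of $q/t^{2}$ in the ring of power series brings $F$ to the form $x^{3}+t^{2}$. The singular scheme has ideal $(t,x^{2})$.

(c) Here $f=t(p_{1}x^{3}+q_{1}y^{3})$ with $p_{1}(0)q_{1}(0)\neq0$. The second factor defines a curve that meets the fiber $t=0$ transversally in three points.
\end{proof}

Let $\cS_{g}$ be the complement of $\T$ in $\OT$, and $\cD_{g}$ the union of its components of codimension~$1$, both with the reduced structure.

\begin{lemma}\label{lem:irreducible}
The divisor $\cD_{g}$, if not empty, is geometrically integral.
\end{lemma}

\begin{proof}
Let $(m,n)$ be balanced. The part of $\OT$ over the balanced stratum is $[H_{m,n}/G_{m,n}]$. All summands in \eqref{eq:splitting} have positive degree, so the values and first derivatives of the four coefficients of $f$ at a point of $\PP^{1}$ can be prescribed freely. Hence being singular at a given point $z$ of $\PP(E_{m,n})$ imposes three independent linear conditions on $f$. The pairs $(z,f)$ with $f$ singular at $z$ therefore form a vector bundle over $\PP(E_{m,n})$, whose image in $H_{m,n}$ is geometrically integral. So $\cS_{g}\cap[H_{m,n}/G_{m,n}]$ and its closure are geometrically integral.

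By \eqref{eq:codim}, the only possible prime divisor of $\OT$ disjoint from $[H_{m,n}/G_{m,n}]$ is the closure of the locus where the two summands of $E$ differ in degree by $2$. This locus contains smooth covers by Lemma~\ref{lem:cyclic}(a), so it does not lie in $\cS_{g}$.
\end{proof}

In particular, the formation of $\cD_{g}$ commutes with field extensions. For the rest of this section we take $k$ algebraically closed.

We recall the miniversal deformations of the node and of the cusp (see \cite[Section~14]{hartshorne}). Let $R$ be a complete noetherian local $k$-algebra with residue field $k$, and suppose that $F\in R[[t,x]]$ reduces to the equation $F_{0}$ of a node or of an ordinary cusp. After a change of coordinates over $R$ and multiplication by a unit, $F$ becomes
\[
tx+v\qquad\text{or}\qquad t^{2}+x^{3}+ux+v
\]
respectively, with $u$ and $v$ in the maximal ideal of $R$. In these coordinates the algebra $k[[t,x]]/(F_{0},\partial_{t}F_{0},\partial_{x}F_{0})$ of the singular scheme has basis $1$, respectively $1,x$. By the chain rule, the derivative of $F$ along a tangent vector $h$ to $\spec R$ has class $dv(h)$, respectively $dv(h)+du(h)x$, in this algebra, up to a unit independent of $h$.

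\begin{lemma}\label{lem:multiplicity}
Let $f=px^{3}+qy^{3}\in W_{m,n}$, and suppose that $pq$ has one double root, its other roots being simple. Then the restriction to $W_{m,n}$ of a local equation of $\cD_{g}$ has multiplicity $3$ at $f$ if the double root is common to $p$ and $q$, and multiplicity $2$ otherwise.
\end{lemma}

\begin{proof}
Choose a smooth morphism from a scheme of finite type to $\cV_{g}$, with a $k$-point over $(\PP^{1},E_{m,n})$. The pullback of $\OT$ is a vector bundle with fiber $H_{m,n}$ over this point. Let $R$ be the complete local ring of its total space at $f$; it is regular.

By Lemma~\ref{lem:cyclic}, the curve $Y_{f}$ has three nodes in the first case and one cusp in the second, and no other singularities. Consider the family of curves in $\PP(E)$ over $\spec R$. Its non-smooth locus is proper with finite closed fiber. So it is finite over $R$, and it splits into one complete local piece for each singular point of $Y_{f}$. The normal forms above give elements $v_{1},v_{2},v_{3}$ of $R$ in the first case and $u,v$ in the second. They show that the inverse image of $\cS_{g}$ in $\spec R$ is, as a set, the zero locus of
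\begin{equation}\label{eq:local}
v_{1}v_{2}v_{3},\qquad\text{respectively}\qquad 4u^{3}+27v^{2}.
\end{equation}

The singular scheme of $Y_{f}$ has length at most $3$ and lies in one fiber of $\PP(E_{m,n})$. Since \eqref{eq:splitting} is globally generated, every cubic form on this fiber extends to an element of $H_{m,n}$. So $H_{m,n}$ surjects onto the algebra of the singular scheme. It follows that $dv_{1},dv_{2},dv_{3}$, respectively $du,dv$, are linearly independent, and therefore \eqref{eq:local} is squarefree in $R$. The inverse image of $\cS_{g}$ is reduced too, because smooth pullback and completion preserve reducedness for schemes of finite type over a field. Thus \eqref{eq:local} generates its ideal. In particular $\cS_{g}=\cD_{g}$ near $f$.

Finally, $W_{m,n}$ has no base points, so each of $dv_{1},dv_{2},dv_{3}$, respectively $dv$, is nonzero on $W_{m,n}$. Hence the restriction of \eqref{eq:local} to $W_{m,n}$ has multiplicity $3$, respectively $2$.
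\end{proof}

\section{The weights of the discriminant and $\pic\T$}\label{sec:picard}

Let $\delta$ be the line bundle on $\cV_{g}$ whose pullback to $\OT$ is $\cO(\cD_{g})$. By Lemmas \ref{lem:open} and~\ref{lem:irreducible},
\begin{equation}\label{eq:excision}
\pic\T=\pic\cV_{g}/\langle\delta\rangle.
\end{equation}
Weights are unchanged by field extensions, so we may compute those of $\delta$ over the algebraic closure of $k$.

Fix an admissible type $(m,n)$ and set $(i,j)=w_{m,n}(\delta)$. The canonical section of $\cO(\cD_{g})$ restricts to a $T$-equivariant map from $W_{m,n}$ to the fiber of $\delta$ at $(\PP^{1},E_{m,n})$. After choosing a basis of this fiber, it is a polynomial $\Delta(p,q)$ satisfying
\begin{equation}\label{eq:equivariance}
\Delta(\lambda^{2}\mu^{-1}p,\ \lambda^{-1}\mu^{2}q)=\lambda^{i}\mu^{j}\Delta(p,q).
\end{equation}

In characteristic different from $2$, the discriminant of a binary form of degree $d\geq2$ is an irreducible polynomial of degree $2d-2$; for $d=1$ we set it equal to~$1$. If $\alpha\geq1$, the resultant $\res(p,q)$ is irreducible, of degree $\beta$ in $p$ and $\alpha$ in $q$.

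\begin{proposition}\label{prop:factorization}
Up to a nonzero constant,
\[
\Delta(p,q)=
\begin{cases}
\disc(p)^{2}\disc(q)^{2}\res(p,q)^{3}&\text{if $\alpha\geq1$,}\\
p^{e}\disc(q)^{2}\ \text{ for some $e\geq0$}&\text{if $\alpha=0$.}
\end{cases}
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cyclic}(a), $\Delta$ does not vanish when $pq$ is nonzero with simple roots. So it is a product of powers of $\disc(p)$, $\disc(q)$ and $\res(p,q)$ if $\alpha\geq1$, and of the scalar $p$ and $\disc(q)$ if $\alpha=0$. The exponent of an irreducible factor is the multiplicity of $\Delta$ at a general zero of that factor. At a general zero of a discriminant or of the resultant, $pq$ has one double root and its other roots are simple, so Lemma~\ref{lem:multiplicity} applies.
\end{proof}

\begin{corollary}\label{cor:weights}
For every admissible type, $i+j=7g+6$ and $j-i=9(n-m)$.
\end{corollary}

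\begin{proof}
Let $A$ and $B$ be the degrees of $\Delta$ in $p$ and in $q$. By \eqref{eq:equivariance} we have $i=2A-B$ and $j=2B-A$, so $i+j=A+B$ and $j-i=3(B-A)$.

If $\alpha\geq1$, the Proposition gives
\[
A=4(\alpha-1)+3\beta,\qquad B=4(\beta-1)+3\alpha.
\]
Applying this to the balanced type, we get $|\delta|=7(\alpha+\beta)-8=7g+6$. If $\alpha=0$ the formula for $B$ still holds, and then so does the one for $A$, because $A+B=|\delta|$. In all cases $B-A=\beta-\alpha=3(n-m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard}]
If $g=2$, then $|\delta|=20$, so \eqref{eq:excision} and Proposition~\ref{prop:weights}(b) give $\pic\T[2]\simeq2\ZZ/20\ZZ\simeq\ZZ/10\ZZ$.

Let $g\geq3$, take the admissible type with $n-m\in\{1,2\}$, and let $\Lambda\subseteq\ZZ^{2}$ be the image of $w_{m,n}$. By \eqref{eq:excision} and Proposition~\ref{prop:weights}(c),
\[
\pic\T\simeq\Lambda/\langle(i,j)\rangle\simeq\ZZ\oplus\ZZ/N\ZZ,
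\]
where $N$ is the largest integer such that $(i,j)\in N\Lambda$.

The integer $N$ is odd. For $g$ odd this holds because $j-i=9$. For $g$ even we have $j-i=18$. If $(i/2,j/2)$ were in $\Lambda$, its coordinates would differ by $9$ and so have odd sum, against Proposition~\ref{prop:weights}(a).

Since $\ZZ^{2}/\Lambda$ is a $2$-group, an odd integer divides $(i,j)$ in $\Lambda$ if and only if it does so in $\ZZ^{2}$, that is, if and only if it divides both $i+j$ and $j-i$. Therefore
\[
N=\gcd(7g+6,9)=\gcd(g-3,9),
\]
as $7g+6=7(g-3)+27$. This gives the three cases of the statement.
\end{proof}

\begin{remark}
Corollary~\ref{cor:weights} says that $w_{m,n}(\delta)=(8m-n-4,\,8n-m-4)$. This agrees with the expression $(8g+12)a_{1}-9a'_{2}$ for $\delta$ in \cite[Section~4]{CL}, since the classes $a_{1}$ and $a_{2}'$ used there have weights $(1,1)$ and $(n,m)$.
\end{remark}

\section{The stack $\T$ as a quotient}\label{sec:quotient}

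Here $g\geq0$ is arbitrary. The argument is a condensed form of the one in \cite[Sections 4 and 5]{BV}, and uses only Section~\ref{sec:definitions}.

Let $\Omega_{g}$ be the open subscheme of the affine space $\operatorname{Hom}\bigl(\cO_{\PP^{1}}(-1)^{g+2},\cO_{\PP^{1}}^{g+4}\bigr)$ of those maps that are injective at every point and have a cokernel $E$ of admissible type. Let $X_{g}\to\Omega_{g}$ be the vector bundle $\pi_{*}(\cub E)$, and $U_{g}\subseteq X_{g}$ the open subscheme where $Y_{f}$ is a smooth curve. Set
\[
\Gamma_{g}=(\GL_{g+4}\times\GL_{g+2}\times\GL_{2})\big/\{(1,\lambda,\lambda^{-1})\mid\lambda\in\gm\}.
\]
This group acts on the triple $\tau=\bigl(\PP^{1},\cO^{g+4},\cO(-1)^{g+2}\bigr)$, with $\GL_{2}$ acting tautologically on $\PP^{1}$ and on $\cO(-1)$. Both $\Gamma_{g}$ and $\aut\tau$ are extensions of $\PGL_{2}$ by $\GL_{g+4}\times\GL_{g+2}$, and the action identifies them. In particular $\Gamma_{g}$ acts on $\Omega_{g}$, $X_{g}$ and $U_{g}$.

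\begin{theorem}[Bolognesi--Vistoli]
There are isomorphisms
\[
\cV_{g}\simeq[\Omega_{g}/\Gamma_{g}],\qquad \OT\simeq[X_{g}/\Gamma_{g}],\qquad \T\simeq[U_{g}/\Gamma_{g}].
\]
\end{theorem}

\begin{proof}
Let $(\pi\colon P\to S,E)$ be an object of $\cV_{g}$. The bundle $F_{0}=\pi^{*}\pi_{*}E$ has rank $g+4$ and surjects onto $E$. The kernel $F_{1}$ has rank $g+2$ and no cohomology on the geometric fibers, so it restricts to $\cO(-1)^{g+2}$ on each of them. \'Etale locally on $S$ we have $P\simeq\PP^{1}_{S}$, and then $F_{1}(1)$ is pulled back from $S$, by cohomology and base change. Hence $(P,F_{0},F_{1})$ is \'etale locally isomorphic to $\tau$, and its isomorphisms with $\tau$ form a $\Gamma_{g}$-torsor over $S$.

Such an isomorphism turns the inclusion $F_{1}\subseteq F_{0}$ into a point of $\Omega_{g}$. Conversely, if $E$ is the cokernel of a point of $\Omega_{g}(S)$, then $\cO_{S}^{g+4}\to\pi_{*}E$ is an isomorphism, because $\cO(-1)$ has no cohomology. This identifies $(\PP^{1}_{S},F_{0},F_{1})$ with $\tau$. The two constructions are equivariant and inverse to each other, so $\Omega_{g}\to\cV_{g}$ is a $\Gamma_{g}$-torsor. Its pullback to $\OT$ is $X_{g}$ by definition, and its pullback to $\T$ is $U_{g}$ by Lemma~\ref{lem:open}.
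\end{proof}

\end{document}
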